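\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Rm}{\mathcal{R}m}
\newcommand{\Rc}{\mathcal{R}c}
\newcommand{\Sc}{\mathcal{R}}
\newcommand{\Euler}{\mathcal{P}}
\newcommand{\bEuler}{\mathcal{T}}
\newcommand{\rad}{\mathbf{d}}
\newcommand{\dvol}{\mathrm{d}V}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title[A short proof of $\varepsilon$-regularity for 4-d Ricci shrinkers]{A Short Proof of $\varepsilon$-Regularity for $4$-Dimensional Shrinking Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ricci soliton, $\varepsilon$-regularity, collapsing, Gauss-Bonnet-Chern formula}

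\begin{document}

\begin{abstract}
On a four dimensional shrinking Ricci soliton, a ball with small $L^2$-curvature has bounded curvature near its center, however collapsed it may be. We give a short self-contained proof of this theorem of Huang. The only topological input is that the Euler characteristic in the Gauss-Bonnet-Chern formula is an integer. The proof uses no nilpotent structures, no Cheeger-Colding theory and no Sobolev inequality, and it includes the Einstein case of Cheeger-Tian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complete Riemannian manifold $(M^4,g)$ with a smooth function $f$ is a gradient Ricci soliton if, for some constant $\lambda$,
\begin{equation}\label{eq:soliton}
\Rc+\nabla^2f=\lambda g .
\end{equation}
When $\lambda=\frac12$ we call it a 4-d Ricci shrinker. In that case we normalize $f$ by $\Sc+|\nabla f|^2=f$ and let $p_0$ be a minimum point of $f$, which exists by \cite{CZ,HM}.

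Shrinkers with no common entropy bound may collapse. The $L^2$-curvature of a ball can then be small merely because its volume is small, and the classical $\epsilon$-regularity argument gives nothing. Cheeger-Tian \cite{CT} overcame this difficulty for Einstein 4-manifolds and conjectured the same result for solitons. For shrinkers it was proved by Huang \cite[Theorem 1.1]{Hu}.

\begin{theorem}[$\epsilon$-regularity for 4-d Ricci shrinkers]\label{thm:main}
For every $R>0$ there are $r_R,\epsilon_R,C_R>0$, depending only on $R$, with the following property. If $(M^4,g,f)$ is a complete Ricci shrinker, $0<r<r_R$ and $B(p,r)\subset B(p_0,R)$, then
\[
\int_{B(p,r)}|\Rm|^2e^{-f}\,\dvol\le\epsilon_R\quad\Longrightarrow\quad\sup_{B(p,r/4)}|\Rm|\le C_R\,r^{-2}.
\]
\end{theorem}

We deduce it from a scale invariant statement, in which $\lambda$ may have either sign and $f$ may be constant.

\begin{theorem}\label{thm:local}
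There are universal constants $\epsilon_0,C_0>0$ with the following property. Let $(M^4,g,f)$ be a complete solution of \eqref{eq:soliton} with $|\lambda|\le r^{-2}$, and suppose $|\nabla f|\le r^{-1}$ on $B(p,r)$. Then
\[
\int_{B(p,r)}|\Rm|^2\,\dvol\le\epsilon_0\quad\Longrightarrow\quad|\Rm|(p)\le C_0\,r^{-2}.
\]
\end{theorem}

Huang's proof carries the argument of \cite{CT} over to Bakry-\'Emery geometry. It uses the nilpotent structures of Cheeger-Fukaya-Gromov \cite{CFG}, an equivariant chopping theorem, Fukaya's description of collapsed limits, Cheeger-Colding theory \cite{CC}, and Anderson's $\epsilon$-regularity theorem \cite{An}. Ge-Jiang \cite{GJ} obtained a universal $\epsilon$, and for shrinkers Theorem~\ref{thm:local} is essentially their result. Their argument is a brief reduction to an estimate of Cheeger-Tian and Y.~Li for bounded Ricci curvature (see \cite[\S3.2]{GJ}), so it inherits the machinery of \cite{CT}. Collapsed blow-up sequences and almost Ricci-flat limits are studied through nilpotent structures in \cite{NT,We}. The introduction of \cite{LOQW} mentions a recent local $\epsilon$-regularity theorem of Wang-Wang for 4-d shrinkers; we have not seen that work and make no comparison with it.

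Our contribution is a proof that needs none of this machinery. Besides textbook comparison geometry and analysis, it uses Shi's derivative estimates, the Gauss-Bonnet-Chern formula and the Lov\'asz local lemma. The overall plan is Cheeger-Tian's: a key estimate, followed by a contradiction on an almost conical annulus. Here is how each part becomes shorter.

\subsubsection*{\textbf{Blow-up}}
If Theorem~\ref{thm:local} fails, point selection gives a collapsing sequence with bounded curvature and $\Rc\to0$; compare \cite[\S3.3]{GJ}. We take no limit of the spaces. We only record two monotone sequences of numbers, the normalized volume ratio $\theta(L)$ and the normalized energy $e(L)$ of the ball of radius $L$.

\subsubsection*{\textbf{Key estimate}}
In \cite{CT,Hu} the nilpotent structure shows that a suitable domain has $\chi=0$, and the domain must be chopped equivariantly for this purpose. We avoid both steps. The Gauss-Bonnet-Chern integral over a ball is always within a boundary layer error of \emph{some} integer (Proposition~\ref{prop:integer}). When the energy is small the nearest integer is $0$, so the integral itself is bounded by the error. This leads to $e(L)\le C\theta(L)$.

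The error bound is a form of the chopping theorem of Cheeger-Gromov \cite{CG}, localized at the curvature scale and averaged over radii as in \cite{CT}. We prove it by taking a level set of a random function. The closest earlier argument we know is Ozuch's \cite[\S3, \S5]{Oz}. He also chops without equivariance, and he combines this with the integrality of $\chi$ to quantize the energy of Ricci-flat manifolds. There the theorem of Cheeger-Tian is an input.

\subsubsection*{\textbf{The cone}}
The key estimate forces $\theta$ and $e$ to have finite positive limits. Large annuli are therefore almost flat and almost volume cones. In the tangent spaces, where nothing collapses, the rigidity of volume cones \cite{CC} reduces to Bochner's identity in $\mathbb R^4$. We obtain a domain with strictly convex boundary of small area, and its Euler characteristic lies in $(0,1)$.

\medskip
Section~\ref{sec:prelim} collects the standard tools, Section~\ref{sec:integer} proves the almost integrality statement, and Section~\ref{sec:proof} proves the two theorems.

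\subsubsection*{\textbf{Notations}}
\begin{enumerate}
\item $\Rm$, $\Rc$ and $\Sc$ are the Riemann, Ricci and scalar curvatures, and $|\Rm|$ is the full tensor norm. We omit volume and area elements from integrals.
\item $D_s$ is the Euclidean ball of radius $s$ about the origin of $\mathbb R^4\cong T_xM$.
\item $c,C,C_k$ are positive constants that may change from line to line. They depend at most on $k$ and on the constants in \eqref{eq:R} below. In Section~\ref{sec:proof} they are universal.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Derivative estimates for solitons}

\begin{lemma}\label{lem:shi}
Let $(M^4,g,f)$ be a complete solution of \eqref{eq:soliton} with $|\lambda|\le r^{-2}$. If $|\nabla f|\le r^{-1}$ and $|\Rm|\le r^{-2}$ on $B(x,r)$, then $|\nabla^k\Rm|(x)\le C_kr^{-2-k}$ for all $k$.
\end{lemma}

\begin{proof}
Scale so that $r=1$, and let $\psi_t$ be the flow of $(1-2\lambda t)^{-1}\nabla f$. For $-\frac18\le t\le0$ it maps $B(x,\frac12)$ into $B(x,1)$. Hence $(1-2\lambda t)\psi_t^*g$ is a Ricci flow on $B(x,\frac12)\times[-\frac18,0]$ with $|\Rm|\le2$, and it equals $g$ at $t=0$. Shi's local derivative estimates \cite{Shi}, \cite[\S13]{Ha} give the claim.
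\end{proof}

\subsection{The Gauss-Bonnet-Chern formula}
For a compact smooth domain $\Omega\subset M^4$, orientable or not, Chern's formula \cite{Ch} reads
\begin{equation}\label{eq:GBC}
\chi(\Omega)=\int_\Omega\Euler+\int_{\partial\Omega}\bEuler,
\end{equation}
where
\[
\Euler=\frac{|\Rm|^2-4|\Rc|^2+\Sc^2}{32\pi^2},\qquad
\Big|\bEuler-\frac{\det II}{2\pi^2}\Big|\le C|\Rm|\,|II| .
\]
The second fundamental form $II$ is taken to be positive on the boundary of a Euclidean ball.

\subsection{Lifting to the tangent space}
Let $(M^4,g)$ be complete and let $\rho>0$ be a $1$-Lipschitz function. We consider the condition
\begin{equation}\label{eq:R}
|\nabla^k\Rm|\le A_k\,\rho^{-2-k}\qquad(k=0,1,2,\dots),\tag{R}
\end{equation}
where the $A_k$ are fixed constants. Fix a smooth radial function $\varphi\ge0$ on $\mathbb R^4$, with compact support in $D_1$ and integral one. Following Greene-Wu \cite{GW}, we smooth a locally bounded Borel function $h$ on $M$ by
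\[
S_rh(y):=\int_{T_yM}h(\exp_yv)\,r^{-4}\varphi(v/r)\,\mathrm dv .
\]

\begin{lemma}\label{lem:lift}
There is $\kappa\in(0,\frac1{100}]$, depending only on the $A_k$, with the following property. Suppose \eqref{eq:R} holds on $B(x,\rho(x)/2)$, and put $r=\kappa\rho(x)$, $\Phi=\exp_x$ and $\hat g=\Phi^*g$.
\begin{enumerate}
\item On $D_{10r}$ we have $\frac12g_{Euc}\le\hat g\le2g_{Euc}$ and $|\partial^k\hat g|\le C_kr^{-k}$.
\item For $z\in D_{4r}$ we have $S_rh(\Phi(z))=\int\mathcal K(z,z')\,h(\Phi(z'))\,\mathrm dz'$. The kernel $\mathcal K$ is smooth, depends smoothly on $\hat g$, vanishes for $|z'|\ge|z|+r$, and satisfies $|\partial_z^k\mathcal K|\le C_kr^{-4-k}$.
\item For every measure $\sigma\ge0$ on $B(x,3r)$, the pull-back under the local diffeomorphism $\Phi$ satisfies
\[
\Phi^*\sigma(D_{3r})\le Cr^4\,\frac{\sigma(B(x,3r))}{\vol B(x,3r)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
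Part (1) is the usual estimate in normal coordinates \cite{Ei}. It comes from differentiating the Jacobi equation and does not involve the injectivity radius. By the Gauss lemma, $|z|$ is $1$-Lipschitz for $\hat g$.

For (2), note that $\Phi$ maps $\hat g$-geodesics to geodesics. If $\kappa$ is small, the inverse function theorem shows that $v\mapsto\exp_z^{\hat g}v$ embeds $\{|v|<2r\}$, with scale invariant bounds on all derivatives of the inverse. Substitute $z'=\exp_z^{\hat g}v$ in the definition of $S_rh$.

For (3) we count preimages, as in \cite{CGT}. Let $n_s(y)$ be the number of preimages of $y$ in $D_s$. Two points $y,y'\in B(x,3r)$ are joined through $x$ by a path shorter than $6r$. Its lifts starting in $D_{3r}$ stay in $D_{9r}$, and distinct lifts have distinct endpoints. So $n_{3r}(y)\le n_{9r}(y')$. Integrating in $y'$ gives
\[
n_{3r}(y)\vol B(x,3r)\le\vol_{\hat g}D_{9r}\le Cr^4 .
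\]
Since $\Phi^*\sigma(D_{3r})=\int n_{3r}\,\mathrm d\sigma$, this proves (3).
\end{proof}

\section{Almost integrality of the Gauss-Bonnet-Chern integral}\label{sec:integer}

This section uses neither the soliton equation nor any assumption on volume. We need two general facts. The first is a uniform version of Sard's theorem.

\begin{lemma}\label{lem:sard}
Let $\mathcal W$ be a family of smooth functions on $D_2$ that is bounded in every $C^k$. Then the Lebesgue measure of
\[
\Sigma_\eta(w):=\Big\{b\in\mathbb R:\ \min_{\overline D_1}\big(|w+b|+|\nabla w|\big)\le\eta\Big\}
\]
tends to $0$ as $\eta\to0$, uniformly in $w\in\mathcal W$.
\end{lemma}

\begin{proof}
Otherwise there are $w_i\in\mathcal W$ and $\eta_i\to0$ with $|\Sigma_{\eta_i}(w_i)|\ge\delta>0$. We may assume that $w_i\to w$ smoothly on compact sets. For each $\eta>0$ we then have $\Sigma_{\eta_i}(w_i)\subset\Sigma_\eta(w)$ for large $i$, so $|\Sigma_\eta(w)|\ge\delta$. But these compact sets decrease to $\Sigma_0(w)$, which is null by Sard's theorem.
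\end{proof}

The second is the Lov\'asz local lemma \cite{EL}. \emph{Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that each event shares a variable with at most $m$ others, where $m\ge1$, and has probability at most $1/(4m)$. Then with positive probability none of them occurs.}

\begin{proposition}[Almost integrality]\label{prop:integer}
Let $(M^4,g)$ be complete, let $p\in M$ and $t,a>0$, and let $\rho:M\to(0,a]$ be a $1$-Lipschitz function such that \eqref{eq:R} holds on $B(p,t+3a)$. Put $\rad=d(p,\cdot)$ and $Z_t=\{|\rad-t|<\rho\}$. Then
\[
\dist\Big(\int_{B(p,t)}\Euler,\ \mathbb Z\Big)\le C\int_{Z_t}\rho^{-4}.
\]
\end{proposition}

\begin{proof}
\emph{A covering.} Let $K=\overline B(p,t+2a)$. Choose a maximal family of disjoint balls $B(x_j,r_j/3)$ with $x_j\in K$ and $r_j=\kappa\rho(x_j)$. The family is finite. Since $\kappa\rho$ is $\frac1{100}$-Lipschitz, the balls $B_j=B(x_j,r_j)$ cover $K$. For the same reason,
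\begin{equation}\label{eq:comparable}
3r_j<\rho\le Cr_j\quad\text{on }3B_j:=B(x_j,3r_j).
\end{equation}
If $3B_l$ meets $3B_j$, then $0.9\le r_l/r_j\le1.1$ and $B(x_l,r_l/3)\subset B(x_j,7r_j)$. By volume comparison in $B(x_j,\rho(x_j)/2)$, each $3B_j$ therefore meets at most $N$ of the $3B_l$, where $N$ depends only on the $A_k$.

Let $\phi_j=S_{r_j}\mathbf 1_{B(x_j,2r_j)}$. It takes values in $[0,1]$, equals $1$ on $B_j$ and vanishes outside $3B_j$. By Lemma~\ref{lem:lift}(2), it is smooth and $|\nabla^k\phi_j|\le C_kr_j^{-k}$.

\emph{A random function.} Put $u=\sum_jb_j\phi_j$. The coefficients $b_j$ are independent, uniform in $[1,2]$ if $\rad(x_j)<t$, and uniform in $[-2,-1]$ otherwise. By \eqref{eq:comparable}, every choice of coefficients gives $|\nabla^ku|\le C_k\rho^{-k}$ and
\begin{equation}\label{eq:sign}
u\ge1\ \text{ on }\{\rad\le t-\rho\},\qquad u\le-1\ \text{ on }K\cap\{\rad\ge t+\rho\}.
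\end{equation}

Consider the event that $|u|+r_j|\nabla u|<\eta$ somewhere on $B_j$. On this ball $u=b_j+w_j$, where $w_j=\sum_{l\ne j}b_l\phi_l$ is independent of $b_j$. By Lemma~\ref{lem:lift}(1), the functions $z\mapsto w_j(\exp_{x_j}(r_jz))$ lie in a fixed family that is bounded in every $C^k(D_2)$. Condition on the $b_l$ with $l\neq j$ and apply Lemma~\ref{lem:sard}. We find $\eta\in(0,1)$, depending only on the $A_k$, for which the event has probability at most $1/(4N^2)$. Each of these events shares a variable with at most $N^2$ others. By the local lemma we can fix coefficients for which none occurs. Then
\[
|\nabla u|\ge c\rho^{-1}\quad\text{on }K\cap\{|u|<\eta/2\}.
\]

\emph{A good level set.} For $|\tau|<\eta/2$ let $\Omega_\tau=K\cap\{u\ge\tau\}$. By \eqref{eq:sign}, this is a compact smooth domain in the interior of $K$, its boundary lies in $Z_t$, and it agrees with $B(p,t)$ outside $Z_t$. On its boundary $|II|\le|\nabla^2u|/|\nabla u|\le C\rho^{-1}$, so $|\bEuler|\le C\rho^{-3}$. Since also $|\Euler|\le C\rho^{-4}$, formula \eqref{eq:GBC} gives
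\[
\Big|\int_{B(p,t)}\Euler-\chi(\Omega_\tau)\Big|\le C\int_{Z_t}\rho^{-4}+C\int_{\partial\Omega_\tau}\rho^{-3}.
\]
By the coarea formula, the average over $\tau$ of the last integral is at most
\[
\eta^{-1}\int_{Z_t}\rho^{-3}|\nabla u|\le C\int_{Z_t}\rho^{-4}.
\]
As $\chi(\Omega_\tau)\in\mathbb Z$, the proposition follows.
\end{proof}

\section{Proof of the $\varepsilon$-regularity theorem}\label{sec:proof}

We assume that Theorem~\ref{thm:local} is false and derive a contradiction.

\subsection{The blow-up sequence}
After scaling, there are solitons $(M_i,g_i,f_i,p_i)$ that satisfy the hypotheses with $r=1$, and for which $\int_{B(p_i,1)}|\Rm|^2\to0$ and $|\Rm|(p_i)\to\infty$. Let $x_i$ maximize $(1-d(p_i,\cdot))^2|\Rm|$ on the closed unit ball. Put $Q_i=|\Rm|(x_i)$ and $s_i=\frac12(1-d(p_i,x_i))$. Then $Q_is_i^2\to\infty$, and $|\Rm|\le4Q_i$ on $B(x_i,s_i)\subset B(p_i,1)$.

Replace $g_i$ by $Q_ig_i$, and write
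\[
B_i(L)=B(x_i,L),\qquad E_i(L)=\int_{B_i(L)}|\Rm|^2,\qquad v_i=\vol B_i(1).
\]
Now $|\Rm|(x_i)=1$ and $\lambda_i\to0$. For each fixed $L$, as $i\to\infty$,
\[
|\Rm|\le4\ \text{ on }B_i(L),\qquad\sup_{B_i(L)}|\nabla f_i|\to0,\qquad E_i(L)\to0 .
\]

By Lemma~\ref{lem:shi}, $|\nabla\Rm|\le C$ on each $B_i(L)$ for large $i$. Hence $|\nabla^3f_i|=|\nabla\Rc|\le C$ there. Taylor's formula along geodesics gives
\[
\sup_{B_i(L)}|\nabla^2f_i|\le Cs^{-1}\sup_{B_i(L+1)}|\nabla f_i|+Cs\qquad(0<s\le1).
\]
Thus $\nabla^2f_i\to0$, and by \eqref{eq:soliton},
\begin{equation}\label{eq:ricci}
\sup_{B_i(L)}|\Rc|\to0\quad\text{for each fixed }L.
\end{equation}
In particular, on any fixed $B_i(L)$ the Bishop-Gromov inequality holds in its Euclidean form, up to a factor tending to $1$.

The gradient bound also gives $|\Rm|\ge\frac12$ on $B_i(c)$, so $v_i\le CE_i(1)\to0$. By \eqref{eq:ricci} and volume comparison, $\int_{B_i(L)}|\Rc|^2=o(v_i)=o(E_i(1))$. The formula for $\Euler$ now shows that, for fixed $L$ and large $i$,
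\begin{equation}\label{eq:positive}
0<\frac1{64\pi^2}\int_\Omega|\Rm|^2\le\int_\Omega\Euler<\frac12
\qquad\text{whenever }B_i(1)\subset\Omega\subset B_i(L).
\end{equation}

From now on $L$ is a positive integer. Pass to a subsequence along which
\[
\theta(L):=\lim_{i\to\infty}\frac{\vol B_i(L)}{v_iL^4},\qquad e(L):=\lim_{i\to\infty}\frac{E_i(L)}{v_i}
\]
exist for every $L$. Then $\theta$ is non-increasing with $\theta(1)=1$, and $e$ is non-decreasing with $0<e(1)\le e(L)\le16L^4$.

\subsection{The key estimate}
For $a>0$, define a truncated curvature scale on $M_i$ by
\[
\rho(x):=\min\Big\{a,\ \inf_{y\in M_i}\big(|\Rm|(y)^{-1/2}+d(x,y)\big)\Big\}.
\]
It is positive and $1$-Lipschitz, and $|\Rm|\le\rho^{-2}$. The next lemma takes the place of Anderson's theorem. Its proof is a version of the point selection argument of \cite[Lemma 3.1]{GJ}, which is credited there to Carron.

\begin{lemma}\label{lem:scale}
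Fix $L$ and $0<a\le L$. For large $i$, condition \eqref{eq:R} holds on $B_i(10L)$ with universal constants. Moreover, for $x\in B_i(9L)$,
\begin{equation}\label{eq:concentration}
\rho(x)<s\le a\quad\Longrightarrow\quad\vol B(x,2s)\le Cs^4\int_{B(x,s)}|\Rm|^2 .
\end{equation}
\end{lemma}

\begin{proof}
On $B(x,\rho(x)/2)$ we have $\rho\ge\rho(x)/2$. So for large $i$ Lemma~\ref{lem:shi} applies with $r=\rho(x)/2$, and this gives \eqref{eq:R}.

If $\rho(x)<s\le a$, the infimum is attained at some point $y$. Put $\ell=|\Rm|(y)^{-1/2}$, so that $\ell+d(x,y)=\rho(x)<s$. Then $\rho(y)\ge\rho(x)-d(x,y)=\ell$. By \eqref{eq:R} with $k=1$, we get $|\Rm|\ge\frac12\ell^{-2}$ on a ball $B(y,c\ell)\subset B(x,s)$. Volume comparison gives
\[
\int_{B(x,s)}|\Rm|^2\ge\frac{\vol B(y,c\ell)}{4\ell^4}\ge\frac{\vol B(y,3s)}{Cs^4}\ge\frac{\vol B(x,2s)}{Cs^4}.\qedhere
\]
\end{proof}

\begin{proposition}[Key estimate]\label{prop:key}
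We have $e(L)\le C\theta(L)$ for all $L$. Consequently $e(L)$ and $\theta(L)$ have finite positive limits as $L\to\infty$.
\end{proposition}

\begin{proof}
Fix $L$ and $\delta\in(0,1]$, take $a=\delta L$, and let $i$ be large. For $t\in[L,2L]$, \eqref{eq:positive} shows that $\int_{B_i(t)}\Euler$ equals its own distance to $\mathbb Z$. By \eqref{eq:positive} and Proposition~\ref{prop:integer},
\[
E_i(L)\le C\int_{B_i(t)}\Euler\le C\int_{Z_t}\rho^{-4}.
\]
Here $Z_t\subset B_i(3L)$, and a point $x$ lies in $Z_t$ only for $t$ in an interval of length $2\rho(x)$. Averaging over $t$ gives
\begin{equation}\label{eq:average}
E_i(L)\le\frac CL\int_{B_i(3L)}\rho^{-3}.
\end{equation}

For $s\le a$, take a maximal family of disjoint balls of radius $s$ centered in $B_i(3L)\cap\{\rho<s\}$. The doubled balls cover this set, so \eqref{eq:concentration} gives
\[
\vol\big(B_i(3L)\cap\{\rho<s\}\big)\le Cs^4E_i(4L).
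\]
Since $\rho^{-3}=a^{-3}+3\int_\rho^as^{-4}\,\mathrm ds$, it follows that
\[
\int_{B_i(3L)}\rho^{-3}\le a^{-3}\vol B_i(3L)+CaE_i(4L).
\]
Insert this in \eqref{eq:average}, divide by $v_i$ and let $i\to\infty$. We obtain
\[
e(L)\le C\delta^{-3}\theta(L)+C\delta\,e(4L).
\]
Fix $\delta$ so that $C\delta\le4^{-5}$, and apply this inequality $m$ times. As $\theta$ is non-increasing,
\[
e(L)\le C\theta(L)+4^{-5m}e(4^mL)\le C\theta(L)+16L^4\,4^{-m}.
\]
Letting $m\to\infty$ proves the estimate. The last assertion follows from monotonicity and $0<e(1)\le e(L)\le C\theta(L)\le C$.
\end{proof}

\subsection{The almost conical annulus}
We now let $L\to\infty$ and choose $i=i(L)$ so large that:
\begin{itemize}
\item Lemma~\ref{lem:scale} holds with $a=L$, and \eqref{eq:positive} holds with $9L$ in place of $L$;
\item $v_i\le L^{-1}$, and $|\Rc|\le L^{-3}$ on $B_i(20L)$;
\item the quotients defining $\theta$ and $e$ at $L$ and at $9L$ are within $L^{-1}$ of their limits.
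\end{itemize}
Rescale the metric by $L^{-2}$, so that the truncation of $\rho$ becomes $a=1$. In the new metric write $\rad=d(x_i,\cdot)$, $B(t)=\{\rad<t\}$ and $V=\vol B(1)$. All limits below are taken as $L\to\infty$.

We have $\Rc\to0$ on $B(20)$. By Proposition~\ref{prop:key}, the ratio $V/v_i$ has a positive limit, and
\begin{equation}\label{eq:cone}
V\to0,\qquad\frac{\vol B(t)}V\to t^4\quad(1\le t\le9),\qquad\int_{B(9)\setminus B(1)}|\Rm|^2=o(V).
\end{equation}
Indeed, the middle statement holds for $t=9$ because $\theta(9L)/\theta(L)\to1$, and then for the other $t$ by volume comparison. The last holds because $e(9L)-e(L)\to0$.

Volume comparison also gives $\vol B(x,3\kappa)\ge cV$ whenever $\rad(x)\le8$. Comparing \eqref{eq:cone} with \eqref{eq:concentration} for $s=1$, we see that for large $L$
\[
\rho\equiv1\quad\text{on }\{2\le\rad\le8\}.
\]
So Lemma~\ref{lem:lift} applies with $r=\kappa$ at every point of this annulus.

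Let $u=\rad^2/2$. By Laplacian comparison, there are numbers $\epsilon_L\to0$ such that the distribution $\sigma=(4+\epsilon_L)\,\dvol-\Delta u$ is a non-negative measure on $B(9)$. Take $0\le\psi\in C_c^\infty(1,9)$ with $\psi=1$ on $[2,8]$. Integration by parts and \eqref{eq:cone} give
\[
\frac1V\int\psi(\rad)\,\mathrm d\sigma=\frac1V\int\big((4+\epsilon_L)\psi(\rad)+\rad\,\psi'(\rad)\big)\longrightarrow4\int_1^9(t^4\psi)'\,\mathrm dt=0 .
\]
Hence
\begin{equation}\label{eq:defect}
\sigma\big(\{2\le\rad\le8\}\big)=o(V).
\end{equation}

Define $w=S_\kappa u-\frac{\kappa^2}2\int_{\mathbb R^4}|v|^2\varphi(v)\,\mathrm dv$. It is smooth near $\{3\le\rad\le7\}$.

\begin{claim}\label{claim}
Uniformly on $\{3\le\rad\le7\}$,
\[
|\Rm|\to0,\qquad w-\rad^2/2\to0,\qquad|\nabla w|-\rad\to0,\qquad|\nabla^2w-g|\to0 .
\]
\end{claim}

\begin{proof}
It suffices to prove this along a subsequence of an arbitrary sequence of points $y=y_L$ in the annulus. Let $\Phi=\exp_y$. By Lemma~\ref{lem:lift}(1), we may assume that on $D_{3\kappa}$ the metrics $\hat g=\Phi^*g$ converge smoothly, and that $\rad\circ\Phi$ converges uniformly to a function $\rad_\infty\ge2$. By Lemma~\ref{lem:lift}(3), \eqref{eq:cone} and \eqref{eq:defect}, the pull-backs of $|\Rm|^2\dvol$ and of $\sigma$ have mass tending to $0$ on $D_{3\kappa}$.

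It follows that the limit metric is flat. As it is written in normal coordinates, it is $g_{Euc}$. It also follows that $u_\infty=\rad_\infty^2/2$ satisfies $\Delta u_\infty=4$ in distributions, so $u_\infty$ and $\rad_\infty$ are smooth.

The functions $\rad\circ\Phi$ are $1$-Lipschitz for $\hat g$. They decrease at unit rate along the lifts of minimizing geodesics to $x_i$, and such a lift starts at every point. Both properties pass to the limit, so $|\nabla\rad_\infty|=1$. Equivalently, $|\nabla u_\infty|^2=2u_\infty$. Bochner's identity now gives
\[
|\nabla^2u_\infty|^2=\tfrac12\Delta|\nabla u_\infty|^2=\Delta u_\infty=4 .
\]
Therefore $|\nabla^2u_\infty-g_{Euc}|^2=4-8+4=0$.

Euclidean smoothing of this quadratic function adds exactly the constant that was subtracted in the definition of $w$. By Lemma~\ref{lem:lift}(2), $w\circ\Phi\to u_\infty$ in $C^2(D_\kappa)$. Evaluating at the origin proves the claim.
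\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $8\le\tau\le18$, let
\[
\Omega_\tau=B(3)\cup\{3\le\rad\le7,\ w\le\tau\}.
\]
Let $L$ be large. By Claim~\ref{claim}, $w<8$ on $\{\rad=3\}$, $w>18$ on $\{\rad=7\}$, and $\nabla w\neq0$ in between. So $\Omega_\tau$ is a compact smooth domain bounded by a level set of $w$. Again by the claim, its principal curvatures are $(2\tau)^{-1/2}+o(1)$ and the ambient curvature along its boundary is $o(1)$. Hence $0<\bEuler<1$ on $\partial\Omega_\tau$.

By the coarea formula and \eqref{eq:cone},
\[
\int_8^{18}\operatorname{Area}(\partial\Omega_\tau)\,\mathrm d\tau\le8\vol B(8)\to0 .
\]
We can therefore choose $\tau$ with $0\le\int_{\partial\Omega_\tau}\bEuler<\frac12$. The integral of $\Euler$ is scale invariant, so \eqref{eq:positive} gives $0<\int_{\Omega_\tau}\Euler<\frac12$. By \eqref{eq:GBC},
\[
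0<\chi(\Omega_\tau)<1,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A complete shrinker has $\Sc\ge0$ \cite{Chen}, so $|\nabla f|^2\le f$. At the minimum point, the trace of \eqref{eq:soliton} gives $f(p_0)=\Sc(p_0)=2-\Delta f(p_0)\le2$. Integrating along geodesics from $p_0$, we get
\[
|\nabla f|\le\sqrt f\le\Lambda:=R/2+\sqrt2\quad\text{on }B(p_0,R).
\]
Set
\[
r_R=\Lambda^{-1},\qquad\epsilon_R=\epsilon_0e^{-\Lambda^2},\qquad C_R=4C_0 .
\]
The hypothesis of Theorem~\ref{thm:main} then gives $\int_{B(p,r)}|\Rm|^2\le\epsilon_0$. For each $q\in B(p,r/4)$, Theorem~\ref{thm:local} applies to the ball $B(q,r/2)\subset B(p,r)$ and yields $|\Rm|(q)\le C_Rr^{-2}$.
\end{proof}

\end{document}
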